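\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\def\Z{\mathbb Z}
\def\A{\mathcal A}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\val{\mathrm{val}}
\def\Gap{\mathsf{GapNC}^1}
\def\FNC{\mathsf{FNC}^1}

\begin{document}

\begin{center}
{\LARGE\bf Addition and multiplication in constant time\\
\vskip .08in
in redundant numeration systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip .2in

\begin{abstract}
Redundant numeration systems allow addition in constant parallel time. We show that they can do the same for addition and multiplication together. We represent the integers modulo $2^n$ by binary words of length $n^{O(\log^* n)}$, in such a way that sum, difference and product are computed by circuits whose depth, fan-in and fan-out do not depend on $n$. Results can be reused as operands indefinitely. Conversion from binary needs no computation, and conversion back takes time $O(\log n\log^* n)$. Constant-time arithmetic follows for $n$-digit numbers in every integer or algebraic base. With words of length only $n(\log n)^{O(1)}$, we obtain addition in constant time and multiplication in time $O(\log^* n)$. Finally, we prove that constant-time arithmetic with conversions in time $O(\log n)$ exists if, and only if, the non-uniform class $\Gap$ is contained in $\FNC$, which is an open problem of circuit complexity.
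\end{abstract}

\section{Introduction}

In an ordinary positional system, the leading digit of a sum depends on all $n$ digits of the summands, so a circuit made of two-input gates needs time of order $\log n$ to add. Avizienis~\cite{Avizienis} showed in 1961 that this obstacle disappears when a number may have several representations: with signed digits, addition takes constant time. The result is again a signed-digit string. A long computation can therefore stay in the redundant system and be converted only at the end.

For addition, this idea has been carried far beyond integer bases. Frougny, Pelantov\'a and Svobodov\'a~\cite{FPS1} proved that an algebraic base with no conjugate of modulus $1$ admits parallel addition on some integer alphabet. With Heller, they proved that the condition is necessary~\cite{FHPS}. In~\cite{FPS2}, which is our starting point, they asked how much redundancy parallel addition requires, and they found the smallest alphabets for several families of bases. Non-integer alphabets are treated in~\cite{Legersky}.

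A main reason for the interest in parallel addition is its use inside multipliers. Multiplication itself, however, still takes time of order $\log n$ in these systems~\cite{Wallace}. A logarithmic representation turns products into sums, but it gives up fast addition. The classical way to accelerate both operations is the residue number system~\cite{Garner}, where they take time $O(\log\log n)$. Winograd~\cite{Win1,Win2} proved that no system with unique representations does better, even for addition alone. Residue systems with several layers have also been designed~\cite{Hollmann}, with the aim of removing carries. We know of no earlier system, redundant or not, in which both operations take time $o(\log\log n)$.

In this work we show that redundancy removes the dependence on $n$ from both operations at once. Our main result, Theorem~\ref{main}, reads as follows in base $2$.

\begin{quote}\it
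The integers modulo $2^n$ can be represented by binary words of length $n^{O(\log^* n)}$ so that addition, subtraction and multiplication all take constant time. Conversion from binary consists in writing the $n$ bits into a fixed word, and conversion to binary takes time $O(\log n\log^* n)$.
\end{quote}

Here $\log^*$ is the iterated logarithm. Thus each digit of a product depends on a bounded number of digits of the factors, and each digit of a factor influences a bounded number of digits of the product. These digits cannot be chosen by a sliding window, as they are in~\cite{FPS2}. We explain this in Section~\ref{prel}.

The proof has three parts. In Section~\ref{pipe} we reduce the problem to the evaluation of arithmetic formulas. If formulas of height $t$ can be evaluated in Boolean depth $O(t)$, for one value $t\ge\log n$, then there is a system of length $2^{O(t)}$ with constant-time arithmetic. A word of this system stores unfinished evaluations, and each operation advances all of them by one step.

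In Section~\ref{small} we evaluate expressions of small degree. Jung~\cite{Jung} proved that an integer expression of depth $O(\log s)$ in $s$ bits can be evaluated in Boolean depth $O(\log s\log^* s)$. We combine his method with the depth reduction of Fournier, Limaye, Malod, Srinivasan and Tavenas~\cite{FLMST}, and find that the factor $\log^*$ need only multiply the logarithm of the degree.

In Section~\ref{integer} we make the degree small, by a Newton--Hensel iteration of slowly growing order. As a result, formulas of height $t$ can be evaluated modulo $2^n$ in depth $O(t+\log n\log^* n)$. This bound contains Jung's, and it yields the main theorem.

In Section~\ref{other} we pass to algebraic bases, with no restriction on their conjugates, and then to shorter words. If multiplication is allowed time $O(\log^* n)$, then polynomial length suffices for every modulus, and length $n(\log n)^{O(1)}$ suffices for a suitable one.

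We do not obtain constant time and polynomial length simultaneously. In Section~\ref{barrier} we show that doing so with conversions in logarithmic time is equivalent to removing the factor $\log^*$ from Jung's theorem. This is a long-standing question, see~\cite{CMTV,Allender}.

\section{Preliminaries}\label{prel}

\subsection{Circuits}

Logarithms are in base $2$. For $n\ge2$, we denote by $\log^* n$ the number of times $\log$ must be applied to $n$ to reach a value at most $1$.

A \emph{Boolean circuit} is made of gates computing arbitrary Boolean functions of at most two bits. Its \emph{depth} is the largest number of gates on a path. We say that a map is computable in \emph{time} $T$ if it has a circuit of depth at most $T$ in which, moreover, every input and every gate is used at most twice. So the word ``depth'' puts no restriction on fan-out, and the word ``time'' does. Our constructions are explicit, but we impose no uniformity condition on families of circuits.

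\begin{lemma}\label{fanout}
A circuit of depth $\Delta$ with $k$ outputs is equivalent to a circuit of fan-out at most $2$ which consists of $2\Delta+\lceil\log k\rceil$ layers. Each layer has at most $k2^\Delta$ gates and reads only the preceding layer.
\end{lemma}

\begin{proof}
Unfold the circuit into $k$ trees, which have at most $k2^\Delta$ leaves altogether. Distribute the inputs to these leaves by binary trees of identity gates, of depth at most $\Delta+\lceil\log k\rceil$. Lengthen the short paths by identity gates.
\end{proof}

We use the following standard fact.

\begin{fact}\label{linear}
Let $c_0,\ldots,c_h\ge0$ and $Q\ge1$ be fixed integers of at most $h$ bits. The map sending $h$-bit integers $y_1,\ldots,y_h$ to $(c_0+\sum c_iy_i)\bmod Q$ has a circuit of depth $O(\log h)$.
\end{fact}

Indeed, iterated sums and products of two numbers are computed by a tree of carry-save adders followed by one fast adder~\cite{Wallace}. Division by $Q$ reduces to a product, since for $0\le y<2^j$ we have $\lfloor y/Q\rfloor=\lfloor y\,\lceil 2^{j+h}/Q\rceil\,2^{-j-h}\rfloor$.

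\subsection{Numeration systems and parallel arithmetic}

\begin{definition}\label{system}
A \emph{numeration system of length $L$} for a finite ring $R$ is a set $W\subset\{0,1\}^L$ with a surjective map $\val:W\to R$. An operation $\omega\in\{+,-,\times\}$ \emph{takes time $T$} in this system if some map $\varphi:\{0,1\}^{2L}\to\{0,1\}^L$, computable in time $T$, satisfies
$$\varphi(X,Y)\in W\quad\text{and}\quad\val(\varphi(X,Y))=\val(X)\;\omega\;\val(Y)\qquad\text{for all }X,Y\in W.$$
A family of systems has \emph{constant-time arithmetic} if the times of all three operations are bounded over the family.
\end{definition}

The requirement $\varphi(X,Y)\in W$ means that operations can be composed without limit and without intermediate normalization.

For $R=\Z/N\Z$, we identify a residue with the binary expansion of its representative in $\{0,\ldots,N-1\}$. \emph{Conversion to binary} is the map $\val$, and \emph{conversion from binary} is any right inverse of $\val$. Computing in $\Z/N\Z$ gives the exact result of an integer computation whenever the final result has absolute value less than $N/2$, whatever the size of the intermediate ones.

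In~\cite{FPS2}, numbers are sequences over a finite alphabet $\A\ni0$, indexed by $\Z$, with finitely many non-zero digits. Parallel algorithms are \emph{local functions}: the output digit at position $j$ is a fixed function of the input digits at positions $j-p,\ldots,j+p$. A counting argument familiar from automatic structures~\cite{KN} shows that this model is too narrow for our purpose, however values are assigned to sequences.

\begin{proposition}\label{window}
Let $W\subset\A^\Z$ consist of sequences with finitely many non-zero digits, and let $\val:W\to\mathbb C$ take the values $0$ and $1$. Addition and multiplication cannot both be performed by local functions from $W\times W$ to $W$.
\end{proposition}

\begin{proof}
Such a function sends a window of zeros to $0$, so it extends the support by at most $p$ positions on each side. Starting from fixed representations of $0$ and $1$, expressions of depth at most $t$ therefore produce only $2^{O(t)}$ sequences. On the other hand, an integer $0\le x<2^{2^j}$, with $j\ge1$, can be written as $x_0+2^{2^{j-1}}x_1$ with $0\le x_0,x_1<2^{2^{j-1}}$. By induction, it is the value of an expression of depth at most $2j+1$. Hence $2^{2^j}\le2^{O(j)}$, a contradiction.
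\end{proof}

\section{Arithmetic versus evaluation of formulas}\label{pipe}

In this section $2\le N\le2^k$ and $k\ge2$. The nodes of the complete binary tree of height $t$ are the binary words $u$ of length $|u|\le t$. The root is the empty word $\eps$, and the children of $u$ are $u0$ and $u1$.

\begin{definition}\label{formula}
A \emph{formula} $F$ of height $t$ over a ring consists of a constant $a_u$ of the ring at every node, and an operation $\omega_u\in\{+,-,\times\}$ at every inner node. Its values are
$$F(u)=a_u\quad\text{if }|u|=t,\qquad F(u)=a_u+\bigl(F(u0)\;\omega_u\;F(u1)\bigr)\quad\text{if }|u|<t.$$
The formula is \emph{$d$-sparse} if $|v|-|u|\ge d$ whenever $u$ is a proper prefix of $v$ and $\omega_u=\omega_v=\times$.
\end{definition}

Every formula is $1$-sparse. The case $d>1$ is needed only in Section~\ref{moduli}.

The \emph{code} of a formula over $\Z/N\Z$ lists its constants, with $k$ bits each, and its operations, with two bits each. An \emph{evaluator} for a class of formulas of height $t$ is a single Boolean circuit which computes $F(\eps)$ from the code of $F$, for all $F$ in the class.

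\begin{proposition}\label{pipeline}
Let $c,d,t$ be positive integers with $t\ge\log k$. Suppose that the $d$-sparse formulas of height $t$ over $\Z/N\Z$ have an evaluator of depth at most $ct$. Then $\Z/N\Z$ has a numeration system of length $2^{O(ct)}$ in which
\begin{enumerate}
\item addition and subtraction take time $O(c)$, and multiplication takes time $O(cd)$;
\item conversion from binary writes the $k$ bits into fixed positions of a fixed word;
\item conversion to binary takes time $O(ct)$.
\end{enumerate}
The implied constants are absolute.
\end{proposition}

We first describe the words. By Lemma~\ref{fanout}, we may assume that the evaluator has fan-out at most $2$ and exactly $3ct$ layers, each of at most $k2^{ct}$ gates. Grouping the layers, we write it as
$$E_t\circ\cdots\circ E_1,\qquad E_i:\{0,1\}^{w_{i-1}}\to\{0,1\}^{w_i},$$
where each $E_i$ is computable in time $3c$. Here $w_0$ is the length of a code, $w_t=k$, and all $w_i$ are $2^{O(ct)}$.

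A \emph{word} is a family $X=(X_u)_{|u|<t}$ with $X_u\in\{0,1\}^{w_{|u|}}$. Its length is $\sum_{i<t}2^iw_i=2^{O(ct)}$. We call $X$ \emph{valid} if $X_\eps$ is the code of a $d$-sparse formula $F$ and
\begin{equation}\label{valid}
E_t\circ\cdots\circ E_{|u|+1}(X_u)=F(u)\qquad\text{for all }|u|<t.
\end{equation}
We then put $\val(X)=F(\eps)$. For $u=\eps$, Condition~\eqref{valid} holds automatically, since the evaluator is correct. For the other nodes, it says that $X_u$ is a computation which will deliver $F(u)$ after $t-|u|$ more steps.

\vskip0.3cm\hrule\vskip0.2cm
\noindent{\bf Algorithm \textsl{JOIN}($\omega$)}: one operation $\omega\in\{+,-,\times\}$.
\vskip0.2cm\hrule\vskip0.2cm
\noindent{\sl Input}: valid words $X$ and $Y$, with formulas $F$ and $G$.\\
{\sl Output}: a word $Z$, where $Z_\eps$ is the code of the formula $H$ built below.
\vskip0.2cm
\noindent\texttt{for each $u$ with $|u|<t$ in parallel do}\\
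1. \quad $X'_u:=E_{|u|+1}(X_u)$ and $Y'_u:=E_{|u|+1}(Y_u)$\\
2. \quad \texttt{if} $|u|=t-1$ \texttt{then} give the leaves $0u$, $1u$ of $H$ the constants $X'_u$, $Y'_u$\\
3. \quad \texttt{if} $|u|<t-1$ \texttt{then} $Z_{0u}:=X'_u$ and $Z_{1u}:=Y'_u$;\\
\hspace*{1.5cm} copy the constant and the operation of $u$ in $F$ to $0u$ in $H$;\\
\hspace*{1.5cm} copy the constant and the operation of $u$ in $G$ to $1u$ in $H$\\
4. \quad \texttt{if} $u=\eps$ \texttt{then} give the root of $H$ the constant $0$ and the operation $\omega$
\vskip0.2cm\hrule\vskip0.3cm

\begin{claim}\label{join}
Algorithm \textsl{JOIN}($\omega$) runs in time $O(c)$. If $H$ is $d$-sparse, then $Z$ is valid and $\val(Z)=\val(X)\;\omega\;\val(Y)$.
\end{claim}

\begin{proof}
Step 1 applies circuits of time $3c$ to disjoint groups of bits. The other steps write constants and copy each bit at most once. This gives the time bound.

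If $|u|=t-1$, then $X'_u=F(u)$ and $Y'_u=G(u)$ by~\eqref{valid}. By downward induction on $|u|$, we get $H(0u)=F(u)$ and $H(1u)=G(u)$ for all $|u|<t$. In particular, $H(\eps)=F(\eps)\;\omega\;G(\eps)$. For $|u|<t-1$ we have
$$E_t\circ\cdots\circ E_{|u|+2}(Z_{0u})=E_t\circ\cdots\circ E_{|u|+1}(X_u)=F(u)=H(0u),$$
and likewise for $1u$. So $Z$ satisfies~\eqref{valid} outside the root. It does so at the root as well when $H$ is $d$-sparse.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pipeline}]
Let $W$ be the set of valid words whose formula has no $\times$ at a node $u$ with $|u|<d-1$. For $d=1$, these are all the valid words.

Let $F_0$ be the formula in which all constants are $0$ and all operations are $+$. Define a word $X^0$ by letting $X^0_\eps$ be the code of $F_0$, and $X^0_u=E_{|u|}\circ\cdots\circ E_1(X^0_\eps)$. Then $X^0\in W$ and $\val(X^0)=0$. Replace the root constant in $X^0_\eps$ by a residue $x$. No value of the formula changes except the one at the root, so we obtain a word of $W$ with value $x$. This proves Point 2 and the surjectivity of $\val$. For Point 3, apply the evaluator to $X_\eps$.

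Let $X,Y\in W$. Every $\times$ of $H$ outside the root is at distance at least $d$ from the root. Hence $H$ is $d$-sparse for every $\omega$, and Claim~\ref{join} applies. If $\omega$ is $+$ or $-$, then $Z\in W$. If $\omega$ is $\times$, we add $X^0$ to $Z$ a total of $d-1$ times, using \textsl{JOIN}($+$). Each addition preserves sparseness, validity and the value, and moves every $\times$ one level down or out of the tree. The final word belongs to $W$. This proves Point 1.
\end{proof}

\begin{remark}
Overlapping dependent operations is the principle of pipelined and on-line arithmetic~\cite{Atrubin,TE}. For instance, Atrubin's real-time multiplier gives evaluators of depth $O(t+n)$ modulo $2^n$. Through Proposition~\ref{pipeline}, they would lead to words of exponential length $2^{O(n)}$. Our task in the next two sections is to replace the additive term $n$ by $\log n\log^* n$, keeping a constant in front of $t$.
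\end{remark}

\section{Evaluation of expressions of small degree}\label{small}

An \emph{expression} is a finite binary tree whose leaves carry variables or the constants $0,1$, and whose inner nodes carry $+$, $-$ or $\times$. A variable may occur many times. Whereas a formula is an input to a circuit, an expression is fixed in advance. Two expressions are \emph{equivalent} if they define the same polynomial over $\Z$ in commuting variables.

The \emph{depth} of an expression is the largest number of inner nodes on a path from the root to a leaf. Its \emph{product depth} is the largest number of nodes $\times$ on such a path. The \emph{degree} is the formal one: a leaf has degree $1$, degrees are added at a node $\times$, and their maximum is taken at a node $+$ or $-$.

\begin{theorem}\label{lowdegree}
Let $A,D\ge1$ and $k\ge2$ be integers, and let $2\le N\le2^k$. An expression of depth at most $A$ and degree at most $2^D$ can be evaluated modulo $N$ by a Boolean circuit of depth
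$$O(A+D\log^* k+\log k).$$
The implied constant is absolute.
\end{theorem}

The theorem follows at once from the next two claims. The first is a form of the depth reduction of~\cite{FLMST}, and the proof uses the same potential function. We include it because we need both depths to be bounded for a binary tree.

\begin{claim}\label{balance}
An expression of depth at most $A$ and degree at most $2^D$ is equivalent to one of depth at most $2A+7D$ and product depth at most $3D$.
\end{claim}

\begin{proof}
Put $\tau=\lceil A/D\rceil$. We identify a node $v$ with the subexpression below it, and set
$$\phi(v)=\lfloor\log\deg v\rfloor+\lceil\mathrm{depth}(v)/\tau\rceil .$$
Neither summand increases when we pass to a child, and $\phi(v)=0$ exactly at the leaves. We show by induction on $\phi(v)$ that $v$ is equivalent to an expression with
\begin{equation}\label{potential}
\text{product depth}\le\log\deg v+\phi(v),\qquad\text{depth}\le\log\deg v+(\tau+2)\phi(v).
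\end{equation}
This is clear for a leaf.

For an inner node $v$, let $S$ be the set of nodes $w$ of the subexpression $v$ with $\phi(w)=\phi(v)$. It is a tree with root $v$, and both summands of $\phi$ are constant on it. Since the second summand is constant, a downward path in $S$ has at most $\tau$ nodes. Since the first is constant, a node $\times$ of $S$ has at most one child in $S$.

Expand all nodes of $S$ by distributivity, treating their children outside $S$ as variables. A node $\pm$ at most doubles the number of terms, and a node $\times$ does not increase it. So $v$ is a sum of at most $2^\tau$ terms $\pm w_1\cdots w_j$, in each of which
$$\phi(w_i)<\phi(v)\quad\text{for all }i,\qquad\sum_i\deg w_i\le\deg v .$$
By Kraft's inequality, the product $w_1\cdots w_j$ can be arranged as a binary tree with $w_i$ at distance at most $\lceil\log(\deg v/\deg w_i)\rceil$ from the root. The signed sum of the terms needs at most $\tau+1$ further levels and no product. Substituting for each $w_i$ the expression given by the induction hypothesis, we get~\eqref{potential}.

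At the root, $\log\deg v\le D$ and $\phi(v)\le2D$. As $\tau D\le A+D$, the claim follows.
\end{proof}

The second claim uses the recursive Chinese remaindering behind Jung's theorem~\cite{Jung}, see also~\cite{Allender}. The point to check is that additions do not pay for the $\log^* k$ levels of the recursion.

\begin{claim}\label{crt}
An expression of depth at most $A$ and product depth at most $D$ can be evaluated modulo $N\le2^k$ in Boolean depth $O(A+D\log^* k+\log k)$.
\end{claim}

\begin{proof}
For a leaf $z$, let $A(z)$ and $D(z)$ be the numbers of inner nodes and of products on the path from the root to $z$. We find an absolute constant $B$ and numbers $\sigma_k=O(1)$, $\pi_k=O(\log^* k)$ with the following property. For every $N\le2^k$, every expression is evaluated modulo $N$ by a circuit which has a separate group of input bits for each leaf $z$, and in which all paths starting in this group have length at most
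\begin{equation}\label{paths}
\sigma_kA(z)+\pi_kD(z)+B\log k .
\end{equation}

We use induction on $k$. Let $k_0$ be a large absolute constant. For $k\le k_0$, we replace each node by a circuit of bounded depth. Then~\eqref{paths} holds with $\sigma_k$ constant and $\pi_k=0$.

Let $k>k_0$ and $h=\lceil\log k\rceil$. We partition the inner nodes into \emph{blocks}. The top block consists of those $v$ for which the path from the root to $v$, ends included, has at most $k$ nodes and at most $h$ products. We remove this block and partition the remaining subtrees in the same way. On the path from the root to a leaf $z$, each block except the last contributes $k$ nodes or $h$ products. So the number of blocks met by the path is at most
\begin{equation}\label{blocks}
A(z)/k+D(z)/h+1 .
\end{equation}

View a block as an expression whose leaves carry residues modulo $N$, and let $y$ be its value in $\Z$. An expression of depth $A'$ and product depth $D'$ on $k$-bit integers has absolute value at most $2^{2^{D'}(k+A')}$, by induction on $A'$. Hence $|y|\le2^{4k^2}$. Take the first $4k^2+2$ primes. Their product $M$ is at least $2^{4k^2+2}$. If $k_0$ is large, then by Chebyshev's estimate each of them is at most $2^{k'}$, where
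$$k'=\lceil3\log k\rceil\le\sqrt k .$$
We compute $y\bmod N$ in three steps.
\begin{enumerate}
\item Reduce each leaf of the block modulo each of these primes $q$.
\item For each $q$, compute $y_q=y\bmod q$ by the induction hypothesis for $k'$.
\item The integer $y+2^{4k^2}$ lies in $[0,M)$. Recover it as a fixed affine form in the $y_q$ modulo $M$, by the Chinese remainder theorem. Then deduce $y\bmod N$.
\end{enumerate}
All numbers in Steps 1 and 3 have $O(k^3)$ bits. By Fact~\ref{linear}, these two steps have total depth at most $C\log k$, with $C$ absolute. We take $B=2C$, so that $B\log k'+C\log k\le B\log k$.

Now connect the circuits of the blocks. A Boolean path starting at a leaf $z$ crosses only the blocks on the path from $z$ to the root. If such a block contains $A'$ nodes and $D'$ products of the latter path, it contributes at most $\sigma_{k'}A'+\pi_{k'}D'+B\log k$ gates. Summing and using~\eqref{blocks}, we obtain~\eqref{paths} with
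$$\sigma_k=\sigma_{k'}+B\,\frac{\log k}{k},\qquad\pi_k=\pi_{k'}+B .$$
Consider the sequence $k,k',k'',\ldots$, stopped when it falls to $k_0$ or below. Each term is at most the square root of the preceding one, so the sum of $(\log k)/k$ along it is bounded. Thus $\sigma_k=O(1)$. Also $k''\le\log k$ for large $k$, so the sequence has $O(\log^* k)$ terms. Thus $\pi_k=O(\log^* k)$.
\end{proof}

\section{Integer base}\label{integer}

Fix an integer $b\ge2$. In this section the implied constants may depend on $b$. We prove the main result.

\begin{theorem}\label{main}
For every $n\ge2$, the ring $\Z/b^n\Z$ has a numeration system of length $n^{O(\log^* n)}$ in which addition, subtraction and multiplication take time $O(1)$. Conversion from binary writes the bits into fixed positions of a fixed word. Conversion to binary takes time $O(\log n\log^* n)$.
\end{theorem}

A formula of height $t$ may have degree $2^t$, and then Theorem~\ref{lowdegree} loses a factor $\log^* n$ on every level. However, all values of the formula modulo $b$ are easy to compute. We shall lift them to values modulo $b^n$ by an expression of much smaller degree.

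\subsection{One lifting step}

We now consider formulas over $\Z$. We encode the operation $\omega_u$ by the triple $(\lambda_u,\rho_u,\mu_u)$, equal to $(1,1,0)$ for $+$, to $(1,-1,0)$ for $-$, and to $(0,0,1)$ for $\times$. Then at every inner node
\begin{equation}\label{node}
F(u)=a_u+\lambda_uF(u0)+\rho_uF(u1)+\mu_uF(u0)F(u1).
\end{equation}
We call the numbers $a_u,\lambda_u,\rho_u,\mu_u$ the \emph{parameters} of $F$.

The next lemma is a Newton--Hensel step of order $K$. Its depth bound is the counterpart of an observation of Raz~\cite{Raz}: homogeneous components of logarithmic degree can be extracted from a formula at polynomial cost.

\begin{lemma}\label{newton}
Let $K\ge2$ and $1\le s\le K$. There is an expression $P_s$, of depth at most $6K$ and degree at most $K^3$, with the following property. Its variables stand for the parameters of a formula $F$ of height $s$ and for integers $y=(y_u)_{|u|\le s}$. For every positive integer $Q$,
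$$y_u\equiv F(u)\pmod Q\ \text{ for all }u\qquad\Longrightarrow\qquad P_s(F,y)\equiv F(\eps)\pmod{Q^K}.$$
\end{lemma}

\begin{proof}
At a leaf, put $e_u=a_u-y_u$. At an inner node, put
$$e_u=\bigl((a_u-y_u)+(\lambda_uy_{u0}+\rho_uy_{u1})\bigr)+\mu_u(y_{u0}y_{u1}),$$
$$\alpha_u=\lambda_u+\mu_uy_{u1},\qquad\gamma_u=\rho_u+\mu_uy_{u0}.$$
By~\eqref{node} and the hypothesis, $Q$ divides every $e_u$. The errors $\delta_u=F(u)-y_u$ satisfy $\delta_u=e_u$ at the leaves, and at the inner nodes
$$\delta_u=e_u+\alpha_u\delta_{u0}+\gamma_u\delta_{u1}+\mu_u\delta_{u0}\delta_{u1}.$$

In this recursion, multiply every $e_u$ by an indeterminate $\xi$, leaving $\alpha_u,\gamma_u,\mu_u$ unchanged. The solution becomes a polynomial $\sum_{h\ge1}\delta_{u,h}\,\xi^h$, whose value at $\xi=1$ is $\delta_u$. At a leaf, $\delta_{u,1}=e_u$ and $\delta_{u,h}=0$ for $h\ge2$. At an inner node,
\begin{equation}\label{coeff}
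\delta_{u,h}=(\alpha_u\delta_{u0,h}+\gamma_u\delta_{u1,h})+
\begin{cases}
e_u&\text{if }h=1,\\
\mu_u\sum_{i=1}^{h-1}\delta_{u0,i}\,\delta_{u1,h-i}&\text{if }h\ge2.
\end{cases}
\end{equation}
By induction from the leaves, $Q^h$ divides $\delta_{u,h}$. Therefore
$$P_s=y_\eps+\delta_{\eps,1}+\cdots+\delta_{\eps,K-1}$$
satisfies the required congruence.

We read~\eqref{coeff} as a recursive definition of expressions. The sum over $i$ is bracketed as $S_1+(S_2+(S_3+\cdots))$, where $S_i$, for $i\le h/2$, is the sum of the one or two products with second indices $i$ and $h-i$. Put $j=s-|u|$. We claim that
$$\mathrm{depth}(\delta_{u,h})\le4j+h,\qquad\deg\delta_{u,h}\le(2j+1)h .$$
Both bounds are clear for $j=0$. Let $j\ge1$, and consider the subexpressions of~\eqref{coeff}.
\begin{itemize}
\item Paths through $e_u$, $\alpha_u$ or $\gamma_u$ have at most $5\le4j+h$ inner nodes.
\item The factors $\delta_{u0,h}$ and $\delta_{u1,h}$ are at distance $3$ from the root. They give depth at most $3+4(j-1)+h$.
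\item A factor in $S_i$ is at distance at most $i+4$ from the root, and its second index is at most $h-i$. It gives depth at most $(i+4)+4(j-1)+(h-i)=4j+h$.
\end{itemize}
As for the degree, $\deg e_u=3$, and the other terms have degree at most $2+(2j-1)h$. This proves the claim.

It follows that $P_s$ has depth at most $4K+2(K-1)\le6K$ and degree at most $(2K+1)(K-1)\le K^3$.
\end{proof}

\subsection{Evaluation modulo $b^n$}

We cut a formula into horizontal strips of height $K$ and apply Lemma~\ref{newton} inside each strip. A strip can perform its $i$-th lifting step as soon as it has finished the preceding one and the strip below has finished the $i$-th. Hence the number of steps and the number of strips are added, not multiplied.

\vskip0.3cm\hrule\vskip0.2cm
\noindent{\bf Algorithm \textsl{LIFT}($K,m$)}: lifting from the modulus $b$ to the modulus $b^{K^m}$.
\vskip0.2cm\hrule\vskip0.2cm
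\noindent{\sl Input}: a formula $F$ of height $t$ over $\Z$, and integers $y^{(0)}_u\equiv F(u)\pmod b$ for $|u|\le t$.\\
{\sl Output}: an integer $y^{(m)}_\eps\equiv F(\eps)\pmod{b^{K^m}}$.
\vskip0.2cm
\noindent\texttt{for each $1\le i\le m$ and each $u$, as soon as the arguments are known, do}\\
1. \quad \texttt{if} $|u|=t$ \texttt{then} $y^{(i)}_u:=a_u$\\
2. \quad \texttt{else} choose $s\in\{1,\ldots,K\}$ with $s\equiv t-|u|\pmod K$;\\
\hspace*{1.5cm} let $G$ be the formula of height $s$ which has, at each inner node $v$,\\
\hspace*{1.5cm} the parameters of $F$ at $uv$, and, at each leaf $v$, the constant $y^{(i)}_{uv}$;\\
\hspace*{1.5cm} $y^{(i)}_u:=P_s\bigl(G,(y^{(i-1)}_{uv})_{|v|\le s}\bigr)$
\vskip0.2cm\hrule\vskip0.3cm

\begin{claim}\label{lift}
Algorithm \textsl{LIFT}($K,m$) is correct. Put $r=m+\lceil t/K\rceil$. The output is given by a fixed expression of depth at most $6Kr$ and degree at most $K^{3r}$ in the parameters of $F$ and the numbers $y^{(0)}_u$.
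\end{claim}

\begin{proof}
Call $i+\lceil(t-|u|)/K\rceil$ the \emph{rank} of $y^{(i)}_u$. By the choice of $s$, every argument of $P_s$ in Step 2 is either a parameter of $F$ or a quantity of smaller rank. Under substitution of expressions, depths at most add and degrees at most multiply. The bounds follow from Lemma~\ref{newton}, as the output has rank $r$.

We prove that $y^{(i)}_u\equiv F(u)\pmod{b^{K^i}}$ by induction on the rank. This is clear if $i=0$ or $|u|=t$. Otherwise, put $Q=b^{K^{i-1}}$. The constant at a leaf $v$ of $G$ is congruent to $F(uv)$ modulo $Q^K$. Hence $G(v)\equiv F(uv)\pmod{Q^K}$ for all $|v|\le s$. In particular, $y^{(i-1)}_{uv}\equiv G(v)\pmod Q$. By Lemma~\ref{newton}, $y^{(i)}_u\equiv G(\eps)\equiv F(u)\pmod{Q^K}$.
\end{proof}

\begin{theorem}\label{evaluation}
For all $n\ge2$ and $t\ge1$, the formulas of height $t$ over $\Z/b^n\Z$ have an evaluator of depth $O(t+\log n\log^* n)$.
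\end{theorem}

\begin{proof}
Let $K$ be the least integer with $K\ge4$ and $K/\log K\ge\log^* n$. Then
\begin{equation}\label{choice}
\log^* n\le K/\log K\le\log^* n+1 .
\end{equation}
In particular, $K=O((\log^* n)^2)$. Put $m=\lceil\log n/\log K\rceil$, so that $K^m\ge n$, and put $r=m+\lceil t/K\rceil$.

Regard the given formula $F$ as a formula over $\Z$ with constants in $[0,b^n)$. We reduce all constants modulo $b$, in depth $O(\log n)$. Then we compute all $y^{(0)}_u=F(u)\bmod b$, in bounded depth per level and so in depth $O(t)$. Each bit of the residues of $\lambda_u,\rho_u,\mu_u$ modulo $b^n$ depends on only two bits of the code.

By Claim~\ref{lift}, it remains to evaluate modulo $b^n$ a fixed expression of depth at most $6Kr$ and degree at most $K^{3r}$. We apply Theorem~\ref{lowdegree} with $k=\lceil n\log b\rceil$. By the first inequality in~\eqref{choice}, the depth is
$$O(Kr+r\log K\log^* n+\log n)=O(Kr+\log n).$$
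By the second inequality,
$$Kr\le\frac{K}{\log K}\log n+t+2K=O(t+\log n\log^* n).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $k=\lceil n\log b\rceil$ and $t=\lceil\log k\rceil\log^* n$. By Theorem~\ref{evaluation}, the formulas of height $t$ have an evaluator of depth at most $ct$, where $c$ depends only on $b$. Apply Proposition~\ref{pipeline} with $d=1$. The length is $2^{O(t)}=n^{O(\log^* n)}$.
\end{proof}

Replacing every gate of an arithmetic circuit by the corresponding constant-time operation, we obtain the following consequence. Ordinary binary arithmetic would give depth $O(T\log n)$.

\begin{corollary}
A circuit over $\Z/b^n\Z$ of depth $T$, with $S$ two-input gates $+,-,\times$, can be simulated on binary inputs and outputs by a Boolean circuit of depth $O(T+\log n\log^* n)$ with $S\,n^{O(\log^* n)}$ gates.
\end{corollary}

\begin{remark}
Division by units of $\Z/b^n\Z$ can be added to the constant-time operations. Represent an element as a fraction $x/y$, with $y$ a unit, by a pair of words. Each of the four operations then costs a bounded number of ring operations. For the final conversion, let $y_0$ be an inverse of $y$ modulo $b$. Then $y^{-1}=y_0\sum_{i<n}(1-yy_0)^i$. This is an expression of depth $O(\log n)$, and Theorem~\ref{lowdegree} evaluates it in depth $O(\log n\log^* n)$.
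\end{remark}

\section{Algebraic bases and arbitrary moduli}\label{other}

\subsection{Algebraic base}

Let $\beta$ be a non-zero algebraic number with minimal polynomial $f_\nu X^\nu+\cdots+f_0\in\Z[X]$, and let $\A$ be a finite set of integers. Put $g=|f_0f_\nu|$. Then
$$\mathcal O=\Z[1/g]+\Z[1/g]\,\beta+\cdots+\Z[1/g]\,\beta^{\nu-1}$$
is a ring containing $\beta$ and $\beta^{-1}$. It therefore contains the sets
$${\rm Fin}^{(n)}_{\A}(\beta)=\Bigl\{\sum_{|j|\le n}x_j\beta^j\ \Big|\ x_j\in\A\Bigr\}.$$
In the next statement, the implied constants depend on $\beta$ and $\A$.

\begin{corollary}\label{algebraic}
For every $n\ge2$, the set ${\rm Fin}^{(n)}_{\A}(\beta)$ maps injectively into a finite quotient of $\mathcal O$ which has a numeration system of length $n^{O(\log^* n)}$ with constant-time arithmetic. A string of digits is converted into this system in time $O(\log n)$. The coordinates of a number of ${\rm Fin}^{(n)}_{\A}(\beta)$ in the basis $1,\beta,\ldots,\beta^{\nu-1}$ are recovered from any of its representations in time $O(\log n\log^* n)$.
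\end{corollary}

\begin{proof}
The multiplications by $g\beta$ and by $g\beta^{-1}$ have integer matrices in this basis. So, for $x\in{\rm Fin}^{(n)}_{\A}(\beta)$, the coordinates of $g^nx$ are integers of absolute value at most $C^n$, for some integer $C$. Fix a prime $b$ not dividing $g$, and choose $m=O(n)$, $m\ge2$, with $b^m>2C^n$. Then $x$ is determined by its class in $\mathcal O/b^m\mathcal O$.

This quotient is a free module of rank $\nu$ over $\Z/b^m\Z$. Represent each of the $\nu$ coordinates as in Theorem~\ref{main}. A ring operation consists of $O(\nu^3)$ operations on coordinates and structure constants, and the latter are given by fixed words. So it takes constant time.

The coordinates modulo $b^m$ are fixed linear forms in the digits. Conversely, we recover the coordinates of $g^nx$ by converting to binary, multiplying by $g^n$ modulo $b^m$, and taking representatives in $[-C^n,C^n]$. The time bounds follow from Fact~\ref{linear}, Lemma~\ref{fanout} and Theorem~\ref{main}.
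\end{proof}

Note that $\beta$ may have conjugates of modulus $1$. In that case even addition is impossible by local functions~\cite{FHPS}.

\subsection{Arbitrary modulus}\label{moduli}

Lifting is of no use for a large prime modulus. We can keep the degree small in another way, by allowing multiplication slightly more time.

\begin{theorem}\label{anymodulus}
For all $n\ge2$ and $2\le N\le2^n$, the ring $\Z/N\Z$ has a numeration system of length $n^{O(1)}$ in which addition and subtraction take time $O(1)$, and multiplication takes time $O(\log^* n)$. Conversion from binary writes the bits into a fixed word, and conversion to binary takes time $O(\log n)$. All constants are absolute.
\end{theorem}

\begin{proof}
Put $d=\log^* n$ and $t=\lceil\log n\rceil$. By Proposition~\ref{pipeline}, it suffices to evaluate $d$-sparse formulas of height $t$ in depth $O(\log n)$.

Cut the tree at the levels divisible by $d$, into pieces of height at most $d$. In a piece, each path from the top to the bottom has at most one inner node $\times$. Let $z_v$ denote the constant $a_v$ if $v$ is an inner node of the piece, and the value $F(v)$ if $v$ is at its bottom. The value at the top of the piece then has the form
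\begin{equation}\label{quadratic}
\sum_vc_vz_v+\sum_{\{v,w\}}c_{vw}z_vz_w .
\end{equation}
Since every $z_v$ enters the piece once, the coefficients lie in $\{-1,0,1\}$. They depend only on the fewer than $2^{d+1}$ bits which encode the operations of the piece. A table therefore gives their residues modulo $N$ in depth $O(2^d)=O(\log n)$, for all pieces in parallel.

Treat the coefficients as variables. Then~\eqref{quadratic} is a fixed expression of depth $O(d)$ and degree $3$. Composing the pieces, we obtain an expression for $F(\eps)$ of depth $O(t+d)$ and degree at most $3^{\lceil t/d\rceil}$. By Theorem~\ref{lowdegree}, it is evaluated modulo $N$ in depth
$$O(t+d+\lceil t/d\rceil\log^* n+\log n)=O(\log n).\qedhere$$
\end{proof}

\begin{corollary}\label{short}
For every $n\ge2$, there is $N\ge2^n$ such that $\Z/N\Z$ has a numeration system of length $n(\log n)^{O(1)}$ with addition and subtraction in time $O(1)$, multiplication in time $O(\log^* n)$, and both conversions in time $O(\log n)$.
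\end{corollary}

\begin{proof}
Let $N$ be the product of the first $n$ primes. Each of them has $O(\log n)$ bits. Apply Theorem~\ref{anymodulus} to each prime and concatenate the words. The conversions are given by the Chinese remainder theorem, Fact~\ref{linear} and Lemma~\ref{fanout}.
\end{proof}

\section{The factor $\log^* n$}\label{barrier}

A sequence of functions $f_s:\{0,1\}^s\to\Z$ belongs to $\Gap$ if $f_s$ is given by an expression of depth $O(\log s)$ in the input bits. It belongs to $\FNC$ if the two's complement expansion of $f_s$ is computed by a Boolean circuit of depth $O(\log s)$ with $s^{O(1)}$ outputs. We use the non-uniform versions of these classes; see~\cite{CMTV,Allender} for background. To our knowledge, Jung's bound $O(\log s\log^* s)$ is still the best one for the Boolean depth of $\Gap$. Theorem~\ref{evaluation} removes the extra factor for an almost polynomial number of low-order bits.

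\begin{corollary}
Let $(f_s)\in\Gap$ and $2\le n\le s^{O(1/\log^* s)}$. Then $f_s\bmod2^n$ has Boolean circuits of depth $O(\log s)$.
\end{corollary}

\begin{proof}
Complete the expression for $f_s$ to a formula of height $O(\log s)$, using the operation $+$ and the constant $0$. Apply Theorem~\ref{evaluation}, and note that $\log n\log^* n=O(\log s)$.
\end{proof}

Removing the factor for all bits is equivalent to removing it from Theorem~\ref{main}.

\begin{theorem}\label{equivalence}
The following statements are equivalent.
\begin{enumerate}
\item The rings $\Z/2^n\Z$ have numeration systems, of any length, with constant-time arithmetic and with both conversions in time $O(\log n)$.
\item $\Gap\subset\FNC$.
\item The rings $\Z/N\Z$, for all $n\ge2$ and $2\le N\le2^n$, have numeration systems of length $n^{O(1)}$ with constant-time arithmetic and with both conversions in time $O(\log n)$.
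\end{enumerate}
\end{theorem}

\begin{proof}
Clearly Statement 3 implies Statement 1.

Assume Statement 1, and let $f_s$ be given by an expression of depth $A=O(\log s)$. By induction on the depth, $|f_s|\le2^{2^A}$. So for $n=2^A+2$, the residue $f_s\bmod2^n$ is the two's complement expansion of $f_s$. Convert the leaves into the system for $\Z/2^n\Z$, perform the operations, and convert back. The depth is $O(A+\log n)=O(\log s)$. This proves Statement 2.

Assume Statement 2, and put $t=\lceil\log n\rceil$. Consider formulas of height $t$ over $\Z$ with $n$-bit constants. The length $s$ of their codes is strictly increasing in $n$, and $n\le s=O(n^2)$. Each constant is given by an expression of depth $O(\log n)$ in its bits. Each of $\lambda_u,\rho_u,\mu_u$ is given by an expression of bounded depth in two bits. By~\eqref{node}, the integer $F(\eps)$ is given by an expression of depth $O(\log n)$ in the code of $F$. Taking the zero function for all other input lengths, we get a sequence in $\Gap$.

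By assumption, the $n^{O(1)}$ bits of $F(\eps)$ are computed in depth $O(\log n)$. By Fact~\ref{linear}, so is $F(\eps)\bmod N$, with a constant independent of $N$. Proposition~\ref{pipeline} with $d=1$ now gives Statement 3.
\end{proof}

The argument deducing Statement 2 from Statement 1 also shows that any improvement of the conversion time in Theorem~\ref{main} to $o(\log n\log^* n)$ would improve Jung's bound.

\section{Conclusions and comments}

The table compares the systems of this paper with the classical ones, for a range of at least $2^n$ integers. The last three columns give times.

\begin{center}
\small
\begin{tabular}{|l|l|l|l|l|}
\hline
System & Length & Addition & Multiplication & To binary\\
\hline\hline
Binary & $n$ & $O(\log n)$ & $O(\log n)$ & $0$\\ \hline
Signed digits \cite{Avizienis} & $O(n)$ & $O(1)$ & $O(\log n)$ & $O(\log n)$\\ \hline
Residues \cite{Garner} & $O(n)$ & $O(\log\log n)$ & $O(\log\log n)$ & $O(\log n)$\\ \hline
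Corollary~\ref{short} & $n(\log n)^{O(1)}$ & $O(1)$ & $O(\log^* n)$ & $O(\log n)$\\ \hline
Theorem~\ref{main} & $n^{O(\log^* n)}$ & $O(1)$ & $O(1)$ & $O(\log n\log^* n)$\\ \hline
\end{tabular}
\end{center}

The constants in our bounds are large, and the results are not meant as designs for hardware. As with signed digits, testing for zero cannot be done in constant time in the system of Theorem~\ref{main}: applied just after conversion from binary, such a test would decide whether $x=0$ from a bounded number of bits of $x$.

The question asked in~\cite{FPS2} for addition, namely how little redundancy suffices, can now be asked for full ring arithmetic, with the length of words in place of the size of the alphabet. We do not know whether polynomial length suffices. Theorem~\ref{equivalence} ties this to $\Gap\subset\FNC$ only when both conversions take logarithmic time, so slower conversions may help. We also leave open whether the prime fields $\Z/p\Z$ admit constant-time arithmetic with words of any length.

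\end{document}
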